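\documentclass[12pt,a4paper,leqno]{article}

\usepackage[nottoc]{tocbibind}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\usepackage[linktocpage]{hyperref}

\numberwithin{equation}{subsection}

\swapnumbers
\theoremstyle{definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}

\newcommand{\F}{\mathcal F}
\newcommand{\La}{\Lambda}
\newcommand{\tB}{\tilde B}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\sif}{$\sigma$\nobreakdash-field}

\begin{document}

\title{Noise-type completion by a monotone class argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tsirelson proved that a noise-type Boolean algebra of \sif s has a greatest
extension within its monotone closure, and that this extension consists of
the complemented elements of the closure. We give a short proof based on
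Dynkin's lemma and martingale convergence alone. It is valid on every
probability space, separable or not.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A noise attaches \sif s to domains in such a way that disjoint domains
receive independent \sif s. For the black noise of percolation \cite{SS} the
domains must be sufficiently regular, and one would like to add as many
limiting \sif s as possible. Tsirelson \cite{T1} detached this question from
the geometry and answered it in the following setting.

Let $(\Omega,\F,P)$ be a probability space, and $\La$ the set of those
sub-\sif s of $\F$ that contain all its null sets. Ordered by inclusion,
$\La$ is a complete lattice: $x\wedge y$ is the intersection, $x\vee y$ is
the generated \sif, $0$ is the trivial \sif, and $1=\F$. We call $y$ a
\emph{complement} of $x$ if $x\wedge y=0$ and $x\vee y=1$. A
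\emph{noise-type Boolean algebra} is a distributive sublattice
$B\subset\La$ containing $0$ and $1$, in which every element has a
complement, and any two elements $x,y$ with $x\wedge y=0$ are independent.

We write $z_n\uparrow z$ for an increasing sequence with supremum $z$, and
$z_n\downarrow z$ for a decreasing sequence with infimum $z$. A subset of
$\La$ is \emph{monotonically closed} if it is stable under both kinds of
limits. Let $\tB$ be the smallest monotonically closed set containing $B$.
In the language of \cite{T1}, $B$ is monotonically dense in $C\supset B$
exactly when $C\subset\tB$.

\begin{theorem1}
Let $B$ be a noise-type Boolean algebra. Among the noise-type Boolean
algebras $C$ satisfying $B\subset C\subset\tB$ there is a greatest one (the
\emph{noise-type completion} of $B$).
\end{theorem1}

\begin{theorem2}
The completion consists of precisely those $x\in\tB$ that have a complement
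in $\tB$. No element of $\tB$ has two different complements in $\tB$.
\end{theorem2}

Both theorems are due to Tsirelson, who assumes $L_2(\Omega,\F,P)$ to be
separable. His proof in \cite{T1} equips $\La$ with the strong operator
topology, and identifies $\tB$ with the topological closure of $B$ by means
of a commutative von Neumann algebra. Tensor products of Hilbert spaces then
show that $(u,v)\mapsto u\vee v$ is a lattice isomorphism and a homeomorphism
when $u,v$ range below two independent \sif s. A chain of continuity and
distributivity lemmas leads to the result. The journal version
\cite[Th.~1.7]{T2} takes the same route (see Prop.~3.3, Th.~3.8 and
Lemma~4.4 there). The later works \cite{V2,VW} quote the theorem, and we know
of no other proof.

The proof below needs no topology on $\La$, no Hilbert space and no
description of the elements of $\tB$. Its point is that, for independent
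$x,y$, the three conditions
\[
z=(z\wedge x)\vee(z\wedge y),\qquad z\wedge x\in\tB,\qquad z\vee x\in\tB,
\]
taken together, define a monotonically closed set of \sif s $z$
(Lemma~\ref{closed}). This single lemma replaces the chain mentioned above.
It is applied twice: to a complementary pair from $B$, and then to a
complementary pair from $\tB$. Independence of the latter pair is checked
between the two applications.

Several ingredients are borrowed. The idea of splitting first along elements
of $B$ and then exchanging the roles is Tsirelson's, and the closing lattice
computation is a shortened form of his. Arguing in two passes is familiar
from the monotone class theorem \cite[Sect.~6]{Ha}. The facts of
Sect.~\ref{sec1} are known, and so are their proofs; see
\cite[Lemma~2.2, Prop.~3.4, Cor.~3.8]{V1}, and also
\cite[Exercise~2.5]{CY} and \cite{We}. We prove them in full. The link
between splitting and commutation of conditional expectations, which
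underlies Lemma~\ref{indep}, is noted in \cite[Sect.~2.2]{V2}.

The proof ends in Sect.~\ref{completion}. Sect.~\ref{other} is a supplement:
it recovers the other descriptions of $\tB$, and with them the other forms of
the theorems given in \cite{T1,T2}.

\section[The lattice of $\sigma$-fields]{The lattice of \sif s}
\label{sec1}

\subsection{Preliminaries: conditional probabilities}

Two textbook results are taken for granted. The first is Dynkin's lemma
\cite[A1.3]{Wi}: a $\lambda$-system containing a $\pi$-system contains the
\sif\ generated by it. The second is L\'evy's martingale convergence theorem
\cite[14.2, 14.4]{Wi}: for every event $A$,
\begin{equation}\label{levy}
z_n\uparrow z\ \text{ or }\ z_n\downarrow z\quad\text{implies}\quad
P(A\mid z_n)\to P(A\mid z)\ \text{ a.s.}
\end{equation}
Since our \sif s contain the null sets, measurability with respect to any of
them is preserved by almost sure limits.

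\begin{lemma}\label{dynkin}
Let $u,v,w,t\in\La$, and suppose that $P(U\cap V\mid w)$ is $t$-measurable
for all $U\in u$, $V\in v$. Then $P(A\mid w)$ is $t$-measurable for all
$A\in u\vee v$. In particular, $(u\vee v)\wedge w\le t$.
\end{lemma}

\begin{proof}
The events $A$ with $t$-measurable $P(A\mid w)$ form a $\lambda$-system, and
the events $U\cap V$ form a $\pi$-system generating $u\vee v$. For the last
claim, note that $P(A\mid w)=\mathbf 1_A$ when $A\in w$.
\end{proof}

\subsection{Independent pairs}

In this subsection $x,y\in\La$ are independent. If $u\le x$ and $v\le y$,
then
\begin{equation}\label{product}
P(X\cap Y\mid u\vee v)=P(X\mid u)\,P(Y\mid v)\qquad
\text{for }X\in x,\ Y\in y.
\end{equation}
Indeed, both sides are $(u\vee v)$-measurable, and both have the integral
$P(X\cap U)P(Y\cap V)$ over $U\cap V$ whenever $U\in u$, $V\in v$; Dynkin's
lemma does the rest.

\begin{lemma}\label{pair}
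(a) Let $u\le x$ and $v\le y$. Then $P(A\mid x)$ is $u$-measurable for every
$A\in u\vee v$, and $(u\vee v)\wedge x=u$. Likewise, $(u\vee v)\wedge y=v$.

(b) Let $u_n\le x$ and $v_n\le y$. If $u_n\downarrow u$ and
$v_n\downarrow v$, then $u_n\vee v_n\downarrow u\vee v$. The same holds with
$\uparrow$ throughout.
\end{lemma}

\begin{proof}
(a) We have $P(U\cap V\mid x)=\mathbf 1_U\,P(V)$ for $U\in u$, $V\in v$.
Apply \ref{dynkin} with $w=x$ and $t=u$. The inequality
$u\le(u\vee v)\wedge x$ is obvious.

(b) The increasing case holds in every complete lattice. In the decreasing
case let $w=\inf_n(u_n\vee v_n)$, so that $u\vee v\le w\le x\vee y$. For
$X\in x$ and $Y\in y$, \eqref{levy} and \eqref{product} give
\[
P(X\cap Y\mid w)=\lim_n P(X\mid u_n)\,P(Y\mid v_n)=P(X\mid u)\,P(Y\mid v),
\]
which is $(u\vee v)$-measurable. By \ref{dynkin},
$w=(x\vee y)\wedge w\le u\vee v$.
\end{proof}

Let us say that $z\in\La$ \emph{splits along} $(x,y)$ if
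$z=(z\wedge x)\vee(z\wedge y)$. If $z_1$ and $z_2$ both split along $(x,y)$,
then
\begin{equation}\label{distr}
(z_1\vee z_2)\wedge x=(z_1\wedge x)\vee(z_2\wedge x).
\end{equation}
This is \ref{pair}(a) for $u=(z_1\wedge x)\vee(z_2\wedge x)$ and
$v=(z_1\wedge y)\vee(z_2\wedge y)$.

\section{The closure and the completion}

\subsection{A monotone class, used twice}

Fix a noise-type Boolean algebra $B$, and denote by $b'$ the complement of
$b$ in $B$. For independent $x,y\in\La$ put
\[
M_{x,y}=\{z\in\La:\ z\text{ splits along }(x,y),\ \
z\wedge x\in\tB,\ \ z\vee x\in\tB\}.
\]

\begin{lemma}\label{closed}
The set $M_{x,y}$ is monotonically closed. Hence it contains $\tB$ as soon as
it contains $B$.
\end{lemma}

\begin{proof}
Let $z_n\in M_{x,y}$ and $z_n\downarrow z$; for $z_n\uparrow z$, reverse all
the arrows. The sequences $u_n=z_n\wedge x$ and $v_n=z_n\wedge y$ are
monotone, say $u_n\downarrow u\le x$ and $v_n\downarrow v\le y$. By
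\ref{pair}(b),
\[
z_n=u_n\vee v_n\downarrow u\vee v,\qquad
z_n\vee x=x\vee v_n\downarrow x\vee v.
\]
Thus $z=u\vee v$, and \ref{pair}(a) gives $z\wedge x=u$, $z\wedge y=v$. So
$z$ splits along $(x,y)$. Finally, $z\wedge x=u$ and $z\vee x=x\vee v$ belong
to $\tB$, being the monotone limits of $z_n\wedge x\in\tB$ and
$z_n\vee x\in\tB$.
\end{proof}

Here is the first application. For $b\in B$ the \sif s $b,b'$ are
independent, and $B\subset M_{b,b'}$ because $B$ is a distributive
sublattice. Therefore
\begin{equation}\label{first}
\tB\subset M_{b,b'}\qquad\text{for all }b\in B.
\end{equation}

\begin{lemma}\label{indep}
If $x,y\in\tB$ and $x\wedge y=0$, then $x$ and $y$ are independent.
\end{lemma}

\begin{proof}
Fix $A\in x$, and consider the set of all $z\in\La$ for which $P(A\mid z)$ is
$x$-measurable. It is monotonically closed by \eqref{levy}. It contains each
$b\in B$: by \eqref{first}, $x=(x\wedge b)\vee(x\wedge b')$, so
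$P(A\mid b)$ is $(x\wedge b)$-measurable by \ref{pair}(a). Hence it contains
$y$. Being measurable with respect to $x\wedge y=0$, the random variable
$P(A\mid y)$ equals $P(A)$ almost surely.
\end{proof}

Now the second application.

\begin{proposition}\label{second}
If $x,y\in\tB$ are complements of each other, then $\tB\subset M_{x,y}$.
\end{proposition}

\begin{proof}
By \ref{indep}, $x$ and $y$ are independent, so by \ref{closed} it is enough
to show that every $b\in B$ lies in $M_{x,y}$. By \eqref{first},
$x,y\in M_{b,b'}$. This gives $b\wedge x\in\tB$ and $b\vee x\in\tB$. It also
allows us to use \eqref{distr} for the pair $(b,b')$, which yields
\[
b=(x\vee y)\wedge b=(x\wedge b)\vee(y\wedge b).\qedhere
\]
\end{proof}

\subsection{The completion}
\label{completion}

\begin{proof}[Proof of Theorems 1 and 2]
Let $C$ be the set of all $x\in\tB$ that have a complement in $\tB$. Clearly
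$B\subset C\subset\tB$, and $C$ contains every noise-type Boolean algebra
contained in $\tB$. It remains to show that complements in $\tB$ are unique,
and that $C$ is itself a noise-type Boolean algebra.

If $y_1,y_2\in\tB$ are complements of $x\in\tB$, then $y_2$ splits along
$(x,y_1)$ by \ref{second}. As $y_2\wedge x=0$, this means $y_2\le y_1$. By
symmetry, $y_1=y_2$. We write $x'$ for the complement of $x\in C$; then
$x'\in C$ and $x''=x$. By \ref{second} and \eqref{distr},
\begin{equation}\label{distrC}
(z_1\vee z_2)\wedge x=(z_1\wedge x)\vee(z_2\wedge x)\qquad
\text{for }x\in C,\ z_1,z_2\in\tB.
\end{equation}

Let $x,y\in C$. By \ref{second}, $y\in M_{x,x'}$ and $y'\in M_{x',x}$, so
$x\vee y$ and $x'\wedge y'$ belong to $\tB$. They are complements of each
other, since \eqref{distrC} gives
\begin{gather*}
(x\vee y)\wedge x'\wedge y'=(y\wedge x')\wedge y'=0,\\
x\vee y\vee(x'\wedge y')\ \ge\ x\vee(y\wedge x')\vee(y'\wedge x')
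=x\vee x'=1.
\end{gather*}
So both belong to $C$. Replacing $x,y$ by $x',y'$, we get $x\wedge y\in C$
as well.

Thus $C$ is a complemented sublattice of $\La$ containing $0$ and $1$. It is
distributive by \eqref{distrC}, and of noise type by \ref{indep}.
\end{proof}

\subsection{Supplement: other descriptions of the closure}
\label{other}

Let $H=L_2(\Omega,\F,P)$. For $x\in\La$ let $Q_x$ be the conditional
expectation given $x$, that is, the orthogonal projection of $H$ onto
$H_x=L_2(\Omega,x,P)$. The strong operator topology on these projections
induces a topology on $\La$; let $\Cl(B)$ be the closure of $B$ in it.
Tsirelson also states the theorems with $\Cl(B)$ \cite{T1}, or with the set
of lower limits of sequences from $B$ \cite{T2}, in place of $\tB$. He shows
that the three sets coincide. This too can be done without von Neumann
algebras.

\begin{proposition}
If $H$ is separable, then
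\[
\tB=\Cl(B)=\Bigl\{\,\sup_n\inf_{k\ge n}b_k:\ b_1,b_2,\ldots\in B\Bigr\}.
\]
\end{proposition}

\begin{proof}
Since indicators span a dense subspace of $H$, \eqref{levy} shows that
monotone limits are topological limits. Hence $\tB\subset\Cl(B)$. The lower
limits obviously lie in $\tB$. It remains to represent a given $x\in\Cl(B)$
as a lower limit.

Take a dense sequence $f_1,f_2,\ldots$ in $H$ whose terms include a dense
subset of $H_x$. Choose $b_k\in B$ with $\|Q_{b_k}f_j-Q_xf_j\|\le2^{-k}$ for
$j\le k$; then $Q_{b_k}\to Q_x$ strongly. Put $y_n=\inf_{k\ge n}b_k$ and
$y=\sup_ny_n$. For $f\in H_{y_n}$ we have $f=\lim_kQ_{b_k}f=Q_xf$. Hence
$y\le x$.

For $a,b\in B$, \ref{pair}(a) applied to $a=(a\wedge b)\vee(a\wedge b')$
gives $Q_bH_a\subset H_{a\wedge b}$, whence
$Q_bQ_a=Q_{a\wedge b}Q_bQ_a=Q_{a\wedge b}$. So, for $f_j\in H_x$ and
$j\le n\le m$, telescoping yields
\[
\|f_j-Q_{b_n\wedge\dots\wedge b_m}f_j\|
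=\|f_j-Q_{b_n}\cdots Q_{b_m}f_j\|
\le\sum_{k=n}^m\|f_j-Q_{b_k}f_j\|\le2^{1-n}.
\]
Letting $m\to\infty$ and then $n\to\infty$, we get $f_j=Q_yf_j$. Hence
$x\le y$.
\end{proof}

\end{document}
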